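\documentclass[12pt,reqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Mo}{M^\circ}
\newcommand{\Mb}{\overline M}
\newcommand{\skel}{\tau^{(2)}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A minimax proof of Zung's criterion\\ for transverse foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zung showed that a transitive pseudo-Anosov flow admits a transverse foliation exactly when a holonomy problem on its veering triangulation has both a positive and a negative solution. We give a simpler proof. The main step is to show that every transverse foliation is carried by the 2-skeleton of the triangulation. We do this with one formula: over each maximal rectangle, take the unique leaf on which a certain minimax vanishes. Like the original, the proof quotes the Eliashberg--Thurston theorem and Massoni's converse to it. We also point out that $S^1\times S^2$ must be excluded from the statement.
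\end{abstract}

\section{Introduction}

Whether a Seifert fibration admits a transverse foliation is decided by inequalities among homeomorphisms of the circle, beginning with those of Milnor and Wood. Zung \cite{Zun24} found a criterion of the same kind for pseudo-Anosov flows. The purpose of this paper is to simplify its proof.

Let $\varphi$ be a transitive pseudo-Anosov flow, with 1-prongs allowed, on a closed, connected, oriented 3-manifold $M$. Choose closed orbits $\gamma_1,\dots,\gamma_n$ which include the singular orbits and relative to which $\varphi$ has no perfect fits. Their complement $\Mo$ has a veering triangulation $\tau$, whose 2-skeleton $\skel$ is a branched surface transverse to $\varphi$. A choice of one interval homeomorphism for each edge of $\tau$ determines a lamination carried by $\skel$, and hence a foliation of each cusp torus. The choice is a \emph{positive} or \emph{negative} solution to the \emph{holonomy problem} if all of these foliations have positive or negative slope, respectively. Here the meridian has slope $0$ and the degeneracy slope is $\infty$. We call the choice \emph{flat} if all of them are fibrations by meridians.

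\begin{mainthm}[Zung]\label{thm:main}
Suppose $M\neq S^1\times S^2$. Then $\varphi$ admits a transverse foliation if and only if the holonomy problem has both a positive and a negative solution.
\end{mainthm}

The hypothesis on $M$ is not stated in \cite{Zun24}. Without it the ``only if'' direction is false (Remark~\ref{rmk:sphere}). We prove the ``if'' direction for every $M$.

The main technical step, which also holds for every $M$, is the following.

\begin{prop}[Zung]\label{prop:carried}
Every foliation $\F$ transverse to $\varphi$ determines a flat solution. The lamination of this solution is fully carried by $\skel$ and is obtained by splitting open $\F|_{\Mo}$.
\end{prop}

\subsection{Choosing leaves by a minimax}

The tetrahedra of $\tau$ correspond to maximal rectangles in the orbit space. To prove Proposition~\ref{prop:carried}, one has to lift each rectangle to a leaf of $\F$, equivariantly, so that higher tetrahedra receive higher leaves. Zung builds these lifts by induction, one orbit of rectangles at a time. The induction uses tautness, a description of all the leaves lying over a rectangle, and a local finiteness lemma based on the Gromov hyperbolicity of weak stable leaves.

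We replace all of this by a normalization. Give a rectangle a stable coordinate $x$ and an unstable coordinate $y$. Measure height in its flow cylinder by how short the rectangle looks in the stable direction. Then choose the lift $h$ for which
\[
\min_x\,\max_y\,h(x,y)=0 .
\]
This equation forces $h$ to be bounded, so it can be solved by a continuity argument. The solution is unique, hence equivariant. Finally, the next rectangle up has a larger range of $x$ and a smaller range of $y$. Both changes lower the minimax, so its lift has to sit higher.

\subsection{Relation to earlier work}

The overall plan is Zung's: lift the rectangles, perturb to contact structures along the dual complex, and return to foliations by Massoni's theorem. Landry, Minsky and Taylor had earlier proved that transverse surfaces are carried \cite{LMT24}. That leaves behave differently over stable and unstable segments goes back at least to Fenley \cite{Fen09}. Ordering rectangles by their shape is familiar from the construction of veering triangulations for suspension flows \cite{Ago11,Gue16}. The minimax normalization appears to be new.

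In the passage to and from contact structures, an explicit 1-form replaces Zung's use of mean curvature flow, and the sign of a curvature replaces his use of the Bennequin inequality. The latter step uses a change of coordinates due to Deroin, Kleptsyn and Navas \cite{DKN07}.

We do not remove the two deep external inputs of \cite{Zun24}, namely the Eliashberg--Thurston theorem and Massoni's converse. They are stated in Section~\ref{sec:quoted}, and tightness enters our proof only through the second. Massoni and Zung have since extended both to manifolds with boundary \cite{MZ26}. We use neither those extensions nor any lemma of \cite{Zun24}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions. Section~\ref{sec:carried} proves Proposition~\ref{prop:carried}, and Section~\ref{sec:contact} deduces Theorem~\ref{thm:main}. Section~\ref{sec:questions} records two questions.

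\section{Preliminaries}\label{sec:prelim}

Foliations have $C^1$ leaves and continuous tangent planes. Plane fields transverse to $\varphi$ are cooriented by it.

The flow is pseudo-Anosov in the usual smooth sense. In particular, strong stable arcs shrink at a uniform exponential rate in forward time, and strong unstable arcs do so in backward time. The orbits are tangent to a continuous, nowhere zero vector field $Z$. Near each $\gamma_i$ there are positively oriented cylindrical coordinates $(r,\theta,z)$ with $dz(Z)>0$. Replacing each $\gamma_i$ by the torus $r=0$ gives a compact manifold $\Mb$. The field $Z$ extends smoothly to $\Mb$ and is tangent to $\partial\Mb$, so $dr(Z)=O(r)$.

\subsection{Slopes}

On a component of $\partial\Mb$, let $\mu$ be the class of the $\theta$-circle and let $\delta$ be the class of a closed orbit of $Z$. Given a foliation of this torus transverse to $Z$, orient its leaves so that (leaf, $Z$) is a positive basis in the coordinates $(\theta,z)$. The foliation has \emph{slope} $s\in\R$ if its lifted leaves stay a bounded distance from lines directed by $\mu-s\delta$. Thus the slope is positive when the leaves drift down, against the flow. Theorem~\ref{thm:main} does not depend on this choice of sign.

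\subsection{Veering triangulations}

Let $\widehat M$ be the universal cover of $\Mo$, completed by adding lines over the $\gamma_i$. Let $\pi\colon\widehat M\to\mathcal O$ be the projection to its orbit space. We call the images of the added lines \emph{singular points}. A \emph{rectangle} is a compact product of intervals in $\mathcal O$ whose horizontal segments are stable and whose vertical segments are unstable. We use the following standard facts about the lift of $\tau$; see \cite[Sections 4 and 5]{LMT23} and \cite{LMT24}.

\begin{enumerate}[label=(V\arabic*)]
\item Tetrahedra $t$ correspond equivariantly to maximal rectangles $R_t$. The vertices of $t$ are singular points, one on each side of $R_t$.
\item Suppose that a face $\Delta$ has $t$ below it and $t'$ above it. Then $Q_\Delta=R_t\cap R_{t'}$ is a rectangle with the full width of $R_t$ and the full height of $R_{t'}$, and $R_{t'}$ is strictly wider than $Q_\Delta$.
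\item The endpoints of an edge $e$ are opposite corners of a rectangle $Q_e$, which lies in $Q_\Delta$ for every face $\Delta$ containing $e$. These faces form two \emph{fans}, one on each side of $e$. Each fan leads upward from the tetrahedron below $e$ to the tetrahedron above $e$.
\item The branched surface $\skel$ can be realized smoothly and positively transverse to the flow, with each $t$ projecting into $R_t$. As in \cite{Zun24}, we take this realization to extend to $\Mb$, by drawing the edges as straight rays near their endpoints.
\end{enumerate}

\subsection{The holonomy problem}

Assign a compact interval $I_\Delta$ to each face of $\tau$. At an edge $e$, concatenate the intervals of each fan from bottom to top. A \emph{candidate solution} is a choice, for every $e$, of an increasing homeomorphism $f_e$ between the two concatenations. It can be pictured in two ways.

First, glue the horizontally foliated boxes $\Delta\times I_\Delta$ along the edges by the maps $f_e$. This gives a lamination fully carried by $\skel$, with one cavity for each tetrahedron. Collapsing the cavities along the flow gives a foliation of $\Mb$ transverse to $Z$. Its restrictions to the boundary tori are the \emph{cusp foliations}. Conversely, any lamination carried by $\skel$ extends to a candidate solution by interpolating across its gaps.

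Second, let $\tau^*$ be the 2-complex dual to $\tau$, and identify $I_\Delta$ with the edge dual to $\Delta$. The two sides of the 2-cell $e^*$ are then the domain and range of $f_e$. So a candidate solution amounts to a foliation of each $e^*$ by arcs from one side to the other. Cutting $M$ along $\tau^*$ leaves solid tori with corners, whose cores are the $\gamma_i$. The foliations induced on their boundaries are again the cusp foliations.

A candidate solution is \emph{positive} if every cusp slope lies in $(0,\infty)$, and \emph{negative} if every cusp slope lies in $(-\infty,0)$. By continuity of the rotation number, these conditions are open under $C^0$ perturbation of the $f_e$.

\subsection{Results from contact topology}\label{sec:quoted}

\begin{thm}[Eliashberg--Thurston \cite{ET98}, Bowden \cite{Bow16}, Kazez--Roberts \cite{KR17}]\label{thm:ET}
If $M\ne S^1\times S^2$, then the tangent plane field of any cooriented foliation of $M$ can be $C^0$ approximated by positive contact structures and by negative ones.\footnote{We use the statement in the form given in \cite{KR17}.}
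\end{thm}

We also use the following elementary companion.

\begin{prop}[{\cite[Proposition 2.8.1]{ET98}}]\label{prop:transitive}
Let $\alpha$ be a smooth, nowhere zero 1-form on $M$ with $\alpha\wedge d\alpha\ge0$. Suppose that every point is joined to the set $\{\alpha\wedge d\alpha>0\}$ by a path tangent to $\ker\alpha$. Then $\ker\alpha$ can be $C^0$ approximated by positive contact structures.
\end{prop}

\begin{thm}[Massoni \cite{Mas24}]\label{thm:massoni}
Let $\xi_+$ and $\xi_-$ be a positive and a negative contact structure on $M$, both positively transverse to a vector field $Z$. Suppose that every point lies on a loop positively transverse to both. Then $M$ has a foliation without sphere leaves that is transverse to $Z$.
\end{thm}

This is the Main Theorem of \cite{Mas24} for what are there called taut pairs. The field $Z$ need only be continuous, because the foliations approximate a plane field which depends only on $\xi_\pm$.

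\section{Carrying transverse foliations}\label{sec:carried}

Fix a foliation $\F$ transverse to $\varphi$, and pull it back to $\widehat M$. A \emph{lift} of a rectangle $Q$ is a section of $\pi$ over $Q$ which lies locally in a plaque of $\F$. We allow $Q$ to degenerate to a segment or a point.

Let $R$ be a maximal rectangle. On a compact part of $\pi^{-1}(R)$, the plaques are equicontinuous graphs over neighbourhoods of a uniform size. For subrectangles of $R$, which are compact and simply connected, this has three consequences.

\begin{enumerate}[label=(L\arabic*)]
\item Two lifts of $Q$ are either equal or disjoint. So the flow orders them.
\item Every lift of $Q$ extends to a neighbourhood of $Q$ in $R$, and there it is an interior member of a continuous increasing family of lifts.
\item If $Q_k\to Q$, then any uniformly bounded sequence of lifts of the $Q_k$ subconverges uniformly to a lift of $Q$.
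\end{enumerate}
By (L2) and (L3), the region between two lifts of $Q$ is filled by an interval of lifts.

We now define height. For $p\in\pi^{-1}(R)$, let $a_R(p)$ be the strong stable arc through $p$ which projects onto a full horizontal segment of $R$. Put
\[
T_R(p)=-\log\int_0^\infty \operatorname{length}\bigl(\varphi_u(a_R(p))\bigr)\,du .
\]
This function is continuous and invariant under deck transformations. It increases strictly from $-\infty$ to $+\infty$ along each orbit. We use it to identify $\pi^{-1}(R)$ with $R\times\R$, and we regard lifts as real-valued functions. For a lift $h$ of a subrectangle $X\times Y$ of $R$, define
\[
m(h)=\min_{x\in X}\,\max_{y\in Y}\,h(x,y).
\]

\begin{lem}\label{lem:exist}
Every maximal rectangle $R$ has exactly one lift with $m=0$.
\end{lem}

\begin{proof}
Uniqueness follows from (L1), since $m$ is strictly increasing in $h$.

For existence we first show that there is a constant $C=C(R)$ such that, for every lift $h$ of a subrectangle,
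\begin{equation}\label{eq:oneway}
h(x,y)\ge C\ \Longrightarrow\ h(\cdot,y)>0,
\qquad\quad
h(x,y)\le -C\ \Longrightarrow\ h(x,\cdot)<0 .
\end{equation}
Since $M$ is compact, any sufficiently short arc can be pushed into the leaf through a chosen point of it, by flowing each of its points for time less than $1$. The arcs $a_R(p_0)$ with $T_R(p_0)=0$ form a compact family. A point $p$ of very large height is $\varphi_u(p_0)$ for such a $p_0$ and a very large $u$. Hence $a_R(p)=\varphi_u(a_R(p_0))$ is short. The lift of the horizontal segment through $p$ therefore lies within flow time $1$ of $\varphi_u(a_R(p_0))$, and so has positive height. This proves the first implication. The second is proved in the same way, using strong unstable arcs and backward time.

The first alternative in \eqref{eq:oneway} would give $m(h)>0$, because a horizontal segment meets every vertical one. The second would give $m(h)<0$. Consequently
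\begin{equation}\label{eq:bound}
m(h)=0\quad\Longrightarrow\quad |h|<C .
\end{equation}

Write $R=[0,1]^2$. Let $S$ be the set of $s\in[0,1]$ for which $[0,s]^2$ has a lift with $m=0$. It contains $0$, and it is closed by \eqref{eq:bound} and (L3). Suppose that $s\in S$ and $s<1$. By (L2), the lift of $[0,s]^2$ lies inside an increasing family of lifts of a larger square. On $[0,s]^2$, the first member of the family has $m<0$ and the last has $m>0$. The same is true on $[0,s']^2$ for $s'$ slightly larger than $s$. The intermediate value theorem then gives $s'\in S$. Hence $1\in S$.
\end{proof}

Let $\lambda_t$ be the lift of $R_t$ given by Lemma~\ref{lem:exist}. By uniqueness, $t\mapsto\lambda_t$ is equivariant.

\begin{lem}\label{lem:order}
If a face $\Delta$ has $t$ below it and $t'$ above it, then $\lambda_{t'}$ lies strictly above $\lambda_t$ over $Q_\Delta$.
\end{lem}

\begin{proof}
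Write $R=R_t$ and $R'=R_{t'}$. Since $m(\lambda_t)=0$, there is a vertical segment of $R$ along which $T_R(\lambda_t)\le0$. By (V2), it contains a full vertical segment of $R'$. Since $m(\lambda_{t'})=0$, that segment contains a point $q$ with $T_{R'}(\lambda_{t'}(q))\ge0$. As $R'$ is strictly wider than $R$, we have $T_R>T_{R'}$ over $q$. Therefore
\[
T_R(\lambda_{t'}(q))>T_{R'}(\lambda_{t'}(q))\ge0\ge T_R(\lambda_t(q)).
\]
By (L1), the order at $q$ is the order over all of $Q_\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:carried}]
For a face $\Delta$ between $t$ and $t'$, let $I_\Delta$ be the interval of lifts of $Q_\Delta$ between $\lambda_t$ and $\lambda_{t'}$. It is nondegenerate by Lemma~\ref{lem:order}. Let $e$ be an edge, with $t^-$ below it and $t^+$ above it. By (V3), restriction to $Q_e$ identifies the concatenation of either fan with the interval of lifts of $Q_e$ between $\lambda_{t^-}$ and $\lambda_{t^+}$. Comparing the two fans defines $f_e$. Everything is equivariant, so we obtain a candidate solution on $\tau$.

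To see that it is flat, fix a singular point $p$ over $\gamma_i$. For each face with vertex $p$, evaluation at $p$ is an increasing embedding $I_\Delta\to\pi^{-1}(p)$. These embeddings agree across the edges ending at $p$. They therefore define a map from the $i$th cusp torus to $\gamma_i$ which is constant on leaves and locally injective on transversals. Such a map is a fibration. On fundamental groups it is the map induced by filling, so its fibres are meridians.

It remains to identify the lamination. By (V4), we can map $\Delta\times I_\Delta$ to $\widehat M$ by sending $(q,h)$ to the point of $h$ on the orbit of $q$. These maps agree along the edges. They send the top and the bottom of the cavity of $t$ to the same quadrilateral in $\lambda_t$.

An orbit outside the singular lines passes through a bi-infinite sequence of tetrahedra. By Lemma~\ref{lem:order}, the corresponding lifts cut it into consecutive intervals. These intervals cover the orbit: $\tau$ has finitely many tetrahedra, so $\lambda_t$ lies within a uniformly bounded flow time of $t$. Our maps thus descend to an orbit-preserving homeomorphism from the collapsed lamination to $(\Mo,\F)$. In other words, the lamination is $\F|_{\Mo}$ split open along one quadrilateral for each tetrahedron.
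\end{proof}

\section{Solutions and contact structures}\label{sec:contact}

We first perturb a flat solution in both directions.

\begin{prop}\label{prop:forward}
If $M\neq S^1\times S^2$ and the holonomy problem has a flat solution, then it has a positive solution and a negative solution.
\end{prop}

\begin{proof}
\emph{Step 1: choosing coordinates.} Reparametrizing the intervals $I_\Delta$ does not change the cusp foliations. We use this freedom to make every $f_e$ bi-Lipschitz, following \cite{DKN07}. Given a measure $\nu$ on $\bigsqcup I_\Delta$, define $A\nu$ on $I_\Delta$ as the sum, over the three edges of $\Delta$, of the pullback of $\nu$ from the opposite fan. The operator $A$ triples total mass. So
\[
\nu=\sum_{k\ge0}4^{-k}A^k(\mathrm{Leb})
\]
is finite, has no atoms, has full support, and satisfies $A\nu\le4\nu$. Parametrize the intervals by $\nu$.

Each end of each $I_\Delta$ is an end of exactly one fan. A further bi-Lipschitz reparametrization near these ends therefore makes every $f_e$ a translation near its endpoints.

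\emph{Step 2: a model foliation.} Foliate a neighbourhood of the 1-skeleton of $\tau^*$ smoothly by transverse discs, following the parametrizations of the edges. This is possible at the vertices because the $f_e$ are translations there. Continue across each $e^*$ so as to realize $f_e$, and extend as a product to a neighbourhood of $\tau^*$. Since the solution is flat, the remaining solid tori can be filled with meridian discs.

In both extensions we join two families of disjoint graphs by taking convex combinations with a smooth cutoff. Because the $f_e$ are bi-Lipschitz, the resulting foliation $\G$ of $M$ has smooth leaves and a Lipschitz tangent plane field. It is transverse to the edges and 2-cells of $\tau^*$.

By Theorem~\ref{thm:ET}, there are positive contact structures $\xi$ arbitrarily close to $T\G$. Such a $\xi$ traces on each $e^*$ a foliation by arcs from one side to the other, and so defines a candidate solution. As $T\G$ is Lipschitz, this solution is close to the flat one.

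\emph{Step 3: the sign.} Let $V$ be one of the solid tori cut out by $\tau^*$, and let $D$ be a leaf of $\G|_V$. Near $D$, choose positively oriented cylindrical coordinates $(r,\theta,z)$ in which $D\subset\{z=0\}$, the coordinate $z$ increases along the coorientation, and $\partial V$ is a Lipschitz graph $r=r(\theta,z)$. If $\xi$ is $\eps$-close to $T\G$, then $\xi=\ker(dz-B)$ for a horizontal 1-form $B$ with $|B|=O(|z|+\eps)$. By Gronwall's inequality, a planar path of bounded length has a $\xi$-horizontal lift from any height $|z|<\eps$, and the lift stays at height $O(\eps)$.

Start at a point $p\in\partial V$ with $\theta=0$ and $|z|<\eps$. Follow the leaf of $\xi|_{\partial V}$ once around, to a point $p'$ with $\theta=0$. The projection of this arc, closed up by a radial segment, runs counterclockwise around a star-shaped region.

The contact condition says that the connection $\xi$ has curvature of a fixed sign, that of $\ker(dz+r^2d\theta)$. Its holonomy around the region is therefore strictly downward. Indeed, sweep out the region by sectors. The derivative of the holonomy with respect to the angle is an integral of the curvature against a positive weight. It follows that $p'$ lies strictly below $p$ on the transversal $\partial V\cap\{\theta=0\}$.

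Finitely many such neighbourhoods cover the cusp tori. So when $\xi$ is close enough to $T\G$, every cusp leaf descends by a small nonzero amount on each turn, and the solution is positive. A negative contact structure gives a negative solution in the same way.
\end{proof}

For the converse we need \emph{slow cutoffs}. Since $\int_0^1du/u$ diverges, for every $\eps>0$ there is a smooth monotone function $\chi$ which is $0$ near $u=0$, is $1$ for $u\ge\eps$, and satisfies $|u\chi'(u)|\le\eps$.

\begin{lem}\label{lem:eta}
Suppose that a smooth foliation of a component of $\partial\Mb$ is transverse to $Z$ and has positive slope. Then there is a smooth function $g$ on this torus such that $\eta=dz+dg$ is positive on $Z$ and negative on the oriented leaves.
\end{lem}

\begin{proof}
Lift a closed orbit of $Z$ to lines $c_j$, $j\in\mathbb Z$, in the universal cover of the torus. Since the slope is finite, every leaf crosses every $c_j$ once. Number the lines in the order in which they are crossed. Let $z_j$ be the function which is constant on leaves and equals $z$ on $c_j$, and put
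\[
H_j=\tfrac1k\,(z_j+\dots+z_{j+k-1}).
\]
Then $dH_j(Z)>0$. Since the leaves drift down, $H_{j+1}-H_j=(z_{j+k}-z_j)/k$ is everywhere negative once $k$ is large.

On the strip between $c_j$ and $c_{j+1}$, set
\[
H=H_{j+1}+\chi(u)\,(H_j-H_{j+1}),
\]
where $u$ is the distance to $c_{j+1}$ and $\chi$ is a slow cutoff. This defines a smooth function which is nonincreasing along the leaves and has the same periods as $z$. Because $c_{j+1}$ is an orbit, $du(Z)=O(u)$. Hence $dH(Z)>0$ if the cutoff is slow enough.

Finally, averaging $z$ over a long time along the leaves gives a function $H'$ with the same periods and with negative derivative along the leaves. Take $\eta=(1-\eps)\,dH+\eps\,dH'$ with $\eps$ small.
\end{proof}

\begin{lem}\label{lem:contact}
A positive (resp.\ negative) solution gives a positive (resp.\ negative) contact structure on $M$ that is positively transverse to $Z$.
\end{lem}

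\begin{proof}
Reversing the orientation of $M$ exchanges the two cases, so we treat the positive one. After a small perturbation, each $f_e$ is smooth and is a translation near its endpoints. The solution then defines a smooth foliation $\ker\beta$ of $\Mb$ with $\beta(Z)>0$.

Work near one boundary torus. Take $\eta=dz+dg$ from Lemma~\ref{lem:eta}, and extend it independently of $r$. The signs in that lemma say that $\beta\wedge\eta$ is a positive multiple of $d\theta\wedge dz$ on the torus. Thus $\eta(Z)>0$ and $dr\wedge\beta\wedge\eta>0$ on a collar. Put $H=z+\chi(r)g$, where $\chi$ is a slow cutoff with parameter $\eps$. Since $dr(Z)=O(r)$, we have $dH(Z)>0$ on the collar when $\eps$ is small. Also $dH=dz$ near $r=0$, and $dH=\eta$ for $r\ge\eps$.

Let $\rho(r)$ increase from $0$ to $1$ over a short interval $[\eps,\eps+\kappa]$, and define
\[
\alpha=\rho\,\beta+(1-\rho)\,dH .
\]
Doing this at every cusp gives a smooth 1-form on $M$ with $\alpha(Z)>0$. It is integrable outside the shells $\eps<r<\eps+\kappa$. Inside them,
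\[
\alpha\wedge d\alpha=\rho'\,dr\wedge\beta\wedge\eta+\rho(1-\rho)\,\eta\wedge d\beta .
\]
Choose $\rho$ by rescaling the standard step function $e^{-1/x}/(e^{-1/x}+e^{-1/(1-x)})$. Then $\rho'\ge 8\rho(1-\rho)/\kappa$. So for small $\kappa$ the first term dominates, and $\alpha\wedge d\alpha>0$ in the shells.

Every leaf of $\ker\beta$ reaches $\partial\Mb$, since it is made of triangles with their vertices there. Every level disc of $H$ reaches a shell. Proposition~\ref{prop:transitive} therefore perturbs $\ker\alpha$ to the required contact structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A transverse foliation gives a flat solution by Proposition~\ref{prop:carried}. It then gives a positive and a negative solution by Proposition~\ref{prop:forward}.

Conversely, suppose that both solutions exist. Lemma~\ref{lem:contact} gives contact structures $\xi_+$ and $\xi_-$ positively transverse to $Z$. Since $\varphi$ is transitive, there are long orbit segments beginning and ending arbitrarily close to any given point. Closing one up gives a loop through that point whose tangent stays close to the direction of $Z$. This loop is positively transverse to both $\xi_+$ and $\xi_-$. Theorem~\ref{thm:massoni} now gives a foliation transverse to $\varphi$.
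\end{proof}

\begin{rmk}\label{rmk:sphere}
Let $\varphi$ be the suspension of an orientation-preserving pseudo-Anosov homeomorphism of $S^2$ with 1-prongs. It is transverse to the foliation of $S^1\times S^2$ by spheres. If there were both a positive and a negative solution, the argument just given would produce a transverse foliation without sphere leaves. That foliation would be taut, contradicting Novikov's theorem on $\pi_2$ \cite{Nov65}. The same exception appears in the Dehn filling theorem of \cite{MZ26}.
\end{rmk}

\section{Questions}\label{sec:questions}

\begin{question}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:carried}, a positive and a negative solution together yield a flat one. This statement involves only finitely many homeomorphisms of intervals. Does it have a short proof which avoids contact geometry?
\end{question}

\begin{question}
Zung asks whether every transverse contact structure gives a solution of the corresponding sign. The estimate \eqref{eq:oneway} concerns only lifts of stable and unstable segments, so it holds for any smooth transverse plane field. Can the minimax be adapted to answer his question?
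\end{question}

\begin{thebibliography}{DKN07}

\bibitem[Ago11]{Ago11} I.~Agol, \emph{Ideal triangulations of pseudo-Anosov mapping tori}, Contemp. Math. \textbf{560} (2011), 1--17.

\bibitem[Bow16]{Bow16} J.~Bowden, \emph{Approximating $C^0$-foliations by contact structures}, Geom. Funct. Anal. \textbf{26} (2016), 1255--1296.

\bibitem[DKN07]{DKN07} B.~Deroin, V.~Kleptsyn and A.~Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. \textbf{199} (2007), 199--262.

\bibitem[ET98]{ET98} Y.~Eliashberg and W.~Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.

\bibitem[Fen09]{Fen09} S.~Fenley, \emph{Geometry of foliations and flows I: Almost transverse pseudo-Anosov flows and asymptotic behavior of foliations}, J. Differential Geom. \textbf{81} (2009), 1--89.

\bibitem[Gu\'e16]{Gue16} F.~Gu\'eritaud, \emph{Veering triangulations and Cannon--Thurston maps}, J. Topol. \textbf{9} (2016), 957--983.

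\bibitem[KR17]{KR17} W.~Kazez and R.~Roberts, \emph{$C^0$ approximations of foliations}, Geom. Topol. \textbf{21} (2017), 3601--3657.

\bibitem[LMT23]{LMT23} M.~Landry, Y.~Minsky and S.~Taylor, \emph{Flows, growth rates, and the veering polynomial}, Ergodic Theory Dynam. Systems \textbf{43} (2023); arXiv:2107.04066.

\bibitem[LMT24]{LMT24} M.~Landry, Y.~Minsky and S.~Taylor, \emph{Transverse surfaces and pseudo-Anosov flows}, arXiv:2406.17717.

\bibitem[Mas24]{Mas24} T.~Massoni, \emph{Taut foliations and contact pairs in dimension three}, arXiv:2405.15635.

\bibitem[MZ26]{MZ26} T.~Massoni and J.~Zung, \emph{Ziggurats, taut foliations, and contact structures}, arXiv:2608.30031.

\bibitem[Nov65]{Nov65} S.~P. Novikov, \emph{The topology of foliations}, Trudy Moskov. Mat. Obshch. \textbf{14} (1965), 248--278.

\bibitem[Zun24]{Zun24} J.~Zung, \emph{Veering triangulations and transverse foliations}, arXiv:2411.00227.

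\end{thebibliography}

\end{document}
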